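# RANK, CHEEGER CONSTANTS AND LACKENBY'S TRICHOTOMY

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A bottleneck in a finite quotient of a finitely presented group suggests a way of splitting the kernel. One divides the Cayley graph of the quotient at the bottleneck, and each side determines a factor of an amalgamated free product. The difficulty is that this amalgam may be trivial. The idea of this paper is that a trivial amalgam is itself useful. It means that one side of the bottleneck contributes almost nothing to the kernel. Since a Cayley graph is homogeneous, the same must then be true of every part of the graph, and so the kernel has few generators. This gives a short proof of a theorem of Lackenby [6].

Let $G$ be a group with a finite generating set $S$, and let $\{G_i\}$ be a collection of finite index normal subgroups. Write $X_i$ for the Cayley graph of $G/G_i$ with respect to $S$. For a set $A$ of vertices in a finite graph $X$, let $A^c$ be its complement and let $\partial A$ be the set of edges running between $A$ and $A^c$. The *Cheeger constant* of $X$ is
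$$h(X)=\min\left\{\frac{|\partial A|}{|A|} : 0<|A|\le \frac{|V(X)|}{2}\right\}.$$
One says that $G$ has *Property $(\tau)$* with respect to $\{G_i\}$ when $\inf_i h(X_i)>0$.

The *rank* $d(H)$ of a group $H$ is the least number of elements that generate it, and the *rank gradient* of $(G,\{G_i\})$ is
$$\inf_i \frac{d(G_i)-1}{[G:G_i]}.$$
An amalgamated free product $P*_RQ$ is *non-trivial* if neither $P$ nor $Q$ is the whole group. Our aim is to prove the following.

**Theorem 1.1.** *For any finitely presented group $G$ and any collection $\{G_i\}$ of finite index normal subgroups, one or more of the following is true:*

1. *infinitely many $G_i$ are non-trivial amalgamated free products;*
2. *$G$ has Property $(\tau)$ with respect to $\{G_i\}$;*
3. *$(G,\{G_i\})$ has zero rank gradient.*

This contains Theorem 1.1 of [6], where $\{G_i\}$ is required to be a *lattice* (that is, closed under pairwise intersection) and HNN extensions are allowed in (1). We will deduce it from an inequality concerning a single subgroup.

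**Theorem 1.2.** *Let $G$ have a finite presentation with generating set $S$ and relators of total length $L$. Let $H$ be a proper normal subgroup of finite index, and let $X$ be the Cayley graph of $G/H$ with respect to $S$. If $H$ is not a non-trivial amalgamated free product, then*
$$d(H)\le (2L^2+3)\,h(X)\,[G:H].$$

Both theorems are proved in §2. In §3, we give two examples that show the limits of Theorem 1.2.

Lackenby's proof shows that each factor of the amalgam has smaller rank than the whole group. The margin is only a constant factor, and so three preparations are needed:

- $G$ is replaced by a member of the lattice that almost attains the rank gradient.
- The failure of Property $(\tau)$ is transferred to this subgroup and its sublattice.
- Lemmas from [7] are used to show that a set realising the Cheeger constant contains over a quarter of the vertices, and that it and its complement are connected.

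Abért, Jaikin-Zapirain and Nikolov [2] made the splitting algebraic, removed the HNN alternative, and treated chains of subgroups that need not be normal. They also replace $G$ by a nearly optimal subgroup. They obtain a cut with two large sides from work of Abért and Elek [1] on strong ergodicity, which also supplies the link with Property $(\tau)$. Abért and Tóth [3] extended the trichotomy to arbitrary sequences of subgroups, with a condition on local-global limits in place of Property $(\tau)$. Thus neither the removal of HNN extensions nor that of the lattice hypothesis is new.

The proof given here needs none of the three preparations, and no ergodic theory or graph limits. It takes place in one finite graph, and the sides of the cut may be disconnected and of very different sizes. The only outside results used are the Reidemeister–Schreier presentation and the fact that the factors of an amalgam intersect in the amalgamated subgroup.

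Our two lemmas are proved in full, but the ideas in them are borrowed. Lemma 2.1 is Lackenby's splitting, in the form given in §3 of [2]. The random ordering in Lemma 2.2 is Broder's min-hash [4], and is closely related to the rounding method of Kleinberg and Tardos [5]. Translates of an almost invariant set are assembled into a transversal in §4 of [2], in the proof of a theorem of Weiss [9] on amenable groups. What we add is the observation that the redundant side of a trivial amalgam can play the role of a Følner set in such a construction. We do not know of an earlier appearance of this argument or of the inequality in Theorem 1.2.

## 2. Proof of the main theorem

Let $G$, $S$, $L$, $H$ and $X$ be as in Theorem 1.2. Set $V=G/H$ and $n=|V|$. The graph $X$ has an edge $(v,s)$ from $v$ to $vs$ for each $v\in V$ and $s\in S$, and $V$ acts on $X$ by left multiplication. Let $K$ be the cover of the presentation 2-complex corresponding to $H$. It is obtained from $X$ by attaching a 2-cell for each vertex and each relator, along the loop that reads the relator from that vertex.

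A *transversal* is a map $\tau\colon V\to G$ that picks an element from each coset. It gives the edge $e=(v,s)$ the *label*
$$\tau[e]=\tau(v)\,s\,\tau(vs)^{-1}\in H.$$
*For any transversal, the labels generate $H$.* Indeed, a word representing $w\in H$ traces out a loop at the vertex $1$. The product of the labels around this loop, inverted on edges crossed backwards, is $\tau(1)w\tau(1)^{-1}$, and $\tau(1)\in H$.

Fix a maximal tree in $X$, and let $\sigma(v)$ be the element of $G$ read along the path in this tree from $1$ to $v$. The Reidemeister–Schreier theorem [8] presents $H=\pi_1K$ as follows. The generators are the edges of $X$, with $e$ standing for $\sigma[e]$. The relators are the edges of the tree and the boundary words of the 2-cells.

For $B\subset V$, let $E(B)$ be the set of edges that lie in some closed cell of $K$ meeting $B$. Define subgroups of $H$ by
$$P(B)=\langle\,\sigma[e] : e\in E(B)\,\rangle,\qquad R(B)=\langle\,\sigma[e] : e\in E(B)\cap E(B^c)\,\rangle .$$
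Note that $P(B)$ increases with $B$.

**Lemma 2.1.** *For every $B\subset V$, we have $H=P(B)*_{R(B)}P(B^c)$ and $d(R(B))\le (L^2+1)|\partial B|$.*

*Proof.* The inclusions of the factors induce a homomorphism $\phi$ from the amalgam to $H$. In the other direction, send an edge $e$ to $\sigma[e]$, viewed in the first factor if $e\in E(B)$ and in the second if $e\in E(B^c)$. At least one of these rules applies, and they agree when both do. Each relator is a word in $E(B)$ alone or in $E(B^c)$ alone, and so is sent to the identity. We obtain a surjective homomorphism $\psi$ from $H$ to the amalgam, with $\phi\psi={\rm id}$. Hence $\phi$ is an isomorphism.

Now let $e\in E(B)\cap E(B^c)$. By symmetry, we may suppose that $e$ has an endpoint in $B$. Some closed cell containing $e$ meets $B^c$. This cell meets both $B$ and $B^c$, and so contains an edge of $\partial B$. Thus $e$ lies in $\partial B$, or on a 2-cell that runs over an edge of $\partial B$. At most $L$ 2-cells run over a given edge $(v,s)$, one for each occurrence of $s^{\pm1}$ in the relators, and each has at most $L$ edges. So there are at most $(L^2+1)|\partial B|$ possibilities for $e$. $\square$

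**Lemma 2.2.** *Let $A\subset V$ be non-empty. There are subsets $B_g\subset A$ $(g\in V)$, some possibly empty, such that the sets $gB_g$ partition $V$ and at most $n|\partial A|/|A|$ edges join different parts.*

*Proof.* Order the elements of $V$ uniformly at random. Each vertex lies in $gA$ for exactly $|A|$ elements $g$. Assign it to the first of these, and let $gB_g$ be the set of vertices assigned to $g$.

Fix an edge $e$. There are at least $|A|$ elements $g$ for which $gA$ contains an endpoint of $e$, and each is equally likely to come first among them. Unless the first one satisfies $e\in\partial(gA)$, both endpoints are assigned to it. So $e$ joins different parts with probability at most $|\{g: e\in\partial(gA)\}|/|A|$. Summing over $e$, the expected number of such edges is at most
$$\frac{1}{|A|}\sum_{g\in V}|\partial(gA)|=\frac{n|\partial A|}{|A|}.$$
Some ordering therefore achieves this bound. $\square$

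*Proof of Theorem 1.2.* Write $h=h(X)$, and choose $D\subset V$ with $0<|D|\le n/2$ and $|\partial D|=h|D|$. The amalgam that Lemma 2.1 associates to $D$ is trivial, by hypothesis. So we may choose $A\in\{D,D^c\}$ with $P(A^c)=H$. For either choice, $|\partial A|/|A|\le h$.

If $B\subset A$, then $P(B^c)\supset P(A^c)=H$. The factors of an amalgam intersect in the amalgamated subgroup [8], and so Lemma 2.1 gives $P(B)=P(B)\cap P(B^c)=R(B)$. Hence
$$d(P(B))\le (L^2+1)|\partial B|\qquad\text{for every } B\subset A. \tag{$*$}$$

Apply Lemma 2.2 to $A$. At most $hn$ edges join different parts, and each lies in the boundary of two parts. Thus
$$\sum_g|\partial B_g|=\sum_g|\partial(gB_g)|\le 2hn.$$
Define a new transversal $\tau$, one part at a time, by
$$\tau(gb)=\sigma(g)\sigma(b)\qquad (g\in V,\ b\in B_g).$$
If the edge $(gb,s)$ has both endpoints in $gB_g$, then $b$ and $bs$ lie in $B_g$, and
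$$\tau[(gb,s)]=\sigma(g)\,\sigma(b)\,s\,\sigma(bs)^{-1}\,\sigma(g)^{-1}\in\sigma(g)P(B_g)\sigma(g)^{-1}.$$
These conjugates of the groups $P(B_g)$ lie in $H$, because $H$ is normal. Since the $\tau$-labels generate $H$, it is generated by these conjugates together with the $\tau$-labels of the edges joining different parts. By $(*)$,
$$d(H)\le hn+(L^2+1)\sum_g|\partial B_g|\le(2L^2+3)hn. \qquad\square$$

*Proof of Theorem 1.1.* As $G$ is finitely presented, it has a finite presentation on the given generators $S$. Let $L$ be the total length of its relators. Assume that (2) and (3) are false. Each $h(X_i)$ is positive, so there is a sequence of distinct proper subgroups $G_i$ along which $h(X_i)\to0$. In particular, $G$ is infinite, and so the rank gradient $\rho$ is non-negative. Since (3) is false, $\rho>0$. For all but finitely many terms of the sequence,
$$d(G_i)>\rho\,[G:G_i]>(2L^2+3)\,h(X_i)\,[G:G_i].$$
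By Theorem 1.2, each of these $G_i$ is a non-trivial amalgamated free product. $\square$

The proof also controls the amalgamated subgroups.

**Addendum 2.3.** *If (2) and (3) of Theorem 1.1 are false, then there is a sequence of distinct $G_i$ with non-trivial decompositions $P_i*_{R_i}Q_i$ such that $d(R_i)/d(G_i)\to0$, and $R_i$ has index at least three in $P_i$ or in $Q_i$.*

*Proof.* The hypothesis of Theorem 1.2 was applied only to the amalgam associated to $D$. So, in the sequence above, it is this amalgam that is non-trivial. By Lemma 2.1,
$$d(R_i)\le(L^2+1)\,h(X_i)\,[G:G_i],$$
whereas $d(G_i)>\rho[G:G_i]\to\infty$. Hence $d(R_i)/d(G_i)\to 0$. If both indices are two, then $d(G_i)\le d(R_i)+2$, and this can happen only finitely often. $\square$

Such groups $G_i$ contain non-abelian free subgroups, which is what the application to amenable groups in [6] requires. Addendum 2.2 of [6] also estimates $d(P_i)$ and $d(Q_i)$. Those estimates are not part of the trichotomy, and we do not reprove them.

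## 3. Examples

**Example 3.1.** Let $G=\mathbb Z$ and $H=n\mathbb Z$, with $n\ge4$ even. Then $H$ is not a non-trivial amalgamated free product, $d(H)=1$ and $h(X)[G:H]=4$. So the factor $h(X)$ in Theorem 1.2 cannot be replaced by any function of $h(X)$ that is $o(h(X))$ as $h(X)\to0$.

**Example 3.2.** Some finiteness condition on the relators is needed. Following [2], let $G$ be the lamplighter group $(\mathbb Z/2\mathbb Z)\wr\mathbb Z$ with its two standard generators, and let $H$ be the inverse image of $n\mathbb Z$, with $n\ge4$ even. Again $h(X)[G:H]=4$. But $H\cong(\mathbb Z/2\mathbb Z)^n\wr\mathbb Z$ surjects onto $(\mathbb Z/2\mathbb Z)^n$, and so $d(H)\ge n$.

Since $H$ is metabelian, any non-trivial amalgam decomposition would have both indices equal to two. Then $H$ would surject onto the infinite dihedral group, which has no non-trivial normal torsion subgroup and is not cyclic. This is impossible, because $H$ has a normal torsion subgroup with cyclic quotient. Thus no inequality of the form given in Theorem 1.2 holds for this finitely generated group.
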